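\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{con}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{frontmatter}
\title{On Hamiltonian circles in line graphs of $4$-edge connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the line graph of every locally finite $4$-edge connected planar graph has a Hamiltonian circle. This settles the planar case of a conjecture of Georgakopoulos, with no assumption on the number of ends. We also construct planar graphs of arbitrarily high edge connectivity without a connected spanning Eulerian subgraph, so the method known for graphs with countably many ends cannot give this result.
\end{abstract}

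\begin{keyword}
infinite graph theory \sep Hamiltonian circle \sep line graph \sep planar duality
\MSC[2020] 05C63 \sep 05C45 \sep 05C10
\end{keyword}
\end{frontmatter}

\section{Introduction}

The line graph $L(G)$ of a graph $G$ has the edges of $G$ as its vertices, two of them being adjacent if they share an endpoint. The following condition for Hamiltonicity was noted by Thomassen \cite{Th86}. A proof can be found in \cite{Catlin}.

\begin{theo}\label{finite}
The line graph of every finite $4$-edge connected graph is Hamiltonian.
\end{theo}

The usual proof takes two edge disjoint spanning trees, combines them into a spanning Eulerian subgraph \cite{Jaeger}, and turns an Euler tour into a Hamiltonian cycle of the line graph \cite{HNW}. The first step fails for locally finite graphs, however high their edge connectivity, as Aharoni and Thomassen \cite{AT} showed.

Following Diestel and K\"uhn \cite{DK}, the role of cycles in a locally finite graph is played by circles in its Freudenthal compactification. A Hamiltonian circle passes through every vertex and every end exactly once. Georgakopoulos conjectured that Theorem~\ref{finite} holds in this setting; see \cite{Lehner}, and \cite[Problem 4.16]{Survey} for a related question.

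\begin{con}[Georgakopoulos]\label{conj}
If $G$ is locally finite and $4$-edge connected, then $L(G)$ has a Hamiltonian circle.
\end{con}

Brewster and Funk \cite{BF} obtained the conclusion for $6$-edge connected graphs with finitely many ends, all of them thin. Lehner \cite{Lehner} extended this to $6$-edge connected graphs with countably many ends by packing end faithful spanning trees. Both results need a higher connectivity than conjectured, and both restrict the ends. We remove the two restrictions for planar graphs.

\begin{theo}\label{main}
The line graph of every locally finite $4$-edge connected planar graph has a Hamiltonian circle.
\end{theo}

The number $4$ cannot be lowered. We do not settle Conjecture~\ref{conj} for non-planar graphs. Note that $L(G)$ itself is usually not planar, so the known extensions of Tutte's theorem to infinite planar graphs \cite{BY,CWY} do not apply to it.

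Theorem~\ref{main} follows from a statement about $G$. Call $G'$ an \emph{expansion} of $G$ if $G$ arises from $G'$ by contracting disjoint finite connected sets of vertices and deleting loops.

\begin{theo}\label{expansion}
Every infinite, locally finite, $4$-edge connected planar graph has a locally finite expansion with a Hamiltonian circle.
\end{theo}

The proof takes place in the dual graph. Connected spanning Eulerian subgraphs of a finite plane graph correspond to $2$-colourings of the dual without monochromatic cycles \cite{HS}. For infinite $4$-edge connected planar graphs such a colouring exists by compactness, but the resulting tour may pass through an end several times. To prevent this we join any two vertices of the same colour by a \emph{finite} path of that colour, which may cross the faces corresponding to vertices of $G$. Most of the work goes into Theorem~\ref{linking}, which produces one such path inside a disc whose boundary has already been coloured arbitrarily.

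Finally we show that the subgraph traversed by the tour cannot always be chosen connected. In particular, the construction of end faithful spanning Eulerian subgraphs used in \cite{Lehner} does not extend to all planar graphs.

\begin{theo}\label{example}
For every $k$ there is a locally finite $k$-edge connected planar graph in which no connected spanning subgraph meets every finite cut in an even number of edges.
\end{theo}

\section{Basic Definitions and Facts}

Graphs may have parallel edges but no loops. Paths and cycles are finite. Undefined terms are as in \cite{Diestel}. A \emph{cut} is the set of edges between the two classes of a bipartition of the vertex set, and a \emph{bond} is a minimal non-empty cut. Every cut is a disjoint union of bonds.

Let $G$ be connected and locally finite, and let $\overline G$ be its Freudenthal compactification. A \emph{circle} is a homeomorphic image of $S^1$ in $\overline G$, and its edge set is a \emph{circuit}. A circle is \emph{Hamiltonian} if it contains all vertices, and hence all ends.

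\begin{theo}[Diestel and K\"uhn \cite{DK}, see also \cite{Diestel}]\label{dk}
A set of edges of a connected locally finite graph is a disjoint union of circuits if and only if it meets every finite cut in an even number of edges.
\end{theo}

\begin{lem}\label{criterion}
Let $F\subseteq E(G)$ meet every finite bond in a positive even number of edges. Suppose that for any two edges $e,e'\in F$ some finite cut meets $F$ exactly in $\{e,e'\}$. Then $F$ is the edge set of a Hamiltonian circle.
\end{lem}

\begin{proof}
By Theorem~\ref{dk}, $F$ contains a circuit $K$. If $e\in K$ and $e'\in F\setminus K$, then some finite cut meets $K$ in just one edge, contrary to the same theorem. So $F=K$. The edges at any vertex form a non-empty finite cut, so the circle contains that vertex.
\end{proof}

The next fact is well known, compare \cite{TW}.

\begin{lem}\label{bonds}
For every $d$, two given vertices of a connected graph are separated by only finitely many bonds of size $d$.
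\end{lem}

\begin{proof}
Fix a path between the two vertices. Each such bond contains an edge $e$ of this path. If $d>1$, its other edges form a bond of size $d-1$ in $G-e$ which separates the same vertices. Now use induction.
\end{proof}

We shall need duals of infinite graphs. A general theory is developed in \cite{Th80,BD}, but the following description is enough for our purposes.

Let $G$ be infinite, locally finite, planar and $2$-connected. Choose finite connected vertex sets $V_1\subseteq V_2\subseteq\dots$ with union $V(G)$ and $|V_1|\ge3$. Obtain $G_n$ by contracting every component of $G-V_n$. Each $G_n$ is finite, planar and $2$-connected, and every plane dual of $G_{n+1}$ contains a plane dual of $G_n$. Up to homeomorphism of the sphere there are only finitely many plane duals of $G_n$. By K\"onig's lemma we can therefore draw duals $D_n$ of $G_n$ in the sphere so that $D_1\subseteq D_2\subseteq\cdots$. We call $D=\bigcup_n D_n$ the \emph{dual} of $G$. It is countable, and its vertices may have infinite degree.

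A vertex $v\in V_n$ corresponds to a face of $D_n$ which remains a face in all later duals. We call this face a \emph{cell}. It is an open disc bounded by a cycle of $D$.

A \emph{chord} is an arc through a cell joining two vertices on its boundary. It divides the cell into two smaller cells, which corresponds to splitting a vertex of $G$ into two adjacent vertices. Let $M$ be a set of chords with disjoint interiors, finitely many in each cell. Then $D+M$ corresponds to a locally finite expansion $G_M$ of $G$, whose vertices are the cells of $D+M$. Duality for the finite graphs above gives the following.

\begin{itemize}
\item[(D1)] The cycles of $D+M$ correspond to the finite bonds of $G_M$. The cells on either side of a cycle form a connected subgraph of $G_M$.
\item[(D2)] If $G$ is $4$-edge connected, then $D$ has no cycle of length less than $4$. Hence a subgraph of $D$ with $n\ge2$ vertices has at most $2n-3$ edges, and at most $2n-4$ if $n\ge3$. If it has $n\ge4$ vertices and $2n-4$ edges, then all its faces are bounded by $4$-cycles.
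\end{itemize}

Two vertices \emph{touch} if they lie on the boundary of a common cell of $D+M$. In particular adjacent vertices touch.

\begin{lem}\label{route}
Let $J$ be a cycle of $D+M$ bounding an open disc $f$, and let $U$ be a set of vertices such that every edge or chord inside $f$ has an end in $U$. For any two vertices $\sigma,\tau$ of $J$ there is a sequence $\sigma,u_1,\dots,u_m,\tau$ with all $u_i\in U$ in which consecutive terms lie on a common cell inside $f$.
\end{lem}

\begin{proof}
Take a cell in $f$ incident with $\sigma$ and one incident with $\tau$. By (D1) they are joined by a finite sequence of cells in $f$ in which consecutive cells share an edge or chord inside $f$. From each of these choose an end in $U$.
\end{proof}

Lastly we need a form of the Hex theorem. Let $H$ be a finite $2$-connected plane graph with outer cycle $C$, whose vertices and inner faces are coloured black and white. A \emph{black chain} is a sequence of black vertices in which consecutive terms are adjacent or lie on a common black face. \emph{White chains} are defined in the same way.

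\begin{lem}\label{hex}
Let $\sigma,\tau$ be black vertices of $C$ such that $C-\{\sigma,\tau\}$ has two components $L$ and $R$. Then there is a black chain from $\sigma$ to $\tau$ or a white chain from $L$ to $R$.
\end{lem}

\begin{proof}
Put a new vertex into each inner face, give it the colour of the face, and join it to all vertices on the boundary. The result is a triangulated disc. By the Hex theorem (see \cite{Gale}) it contains a black $\sigma$-$\tau$-path or a white $L$-$R$-path.
\end{proof}

\section{Sparse Sets and Acyclic Colourings}

In this section and the next, $D$ is the dual of an infinite, locally finite, planar graph which is $2$-connected and $4$-edge connected, and $M$ is a fixed finite set of chords. Neighbours and edge counts always refer to edges of $D$.

A \emph{colouring} of $W\subseteq V(D)$ assigns black or white to each vertex of $W$. We always assume that $W$ contains the ends of the chords in $M$. A colouring is \emph{acyclic} if $D+M$ has no monochromatic cycle within $W$.

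For a finite set $Y$ disjoint from $W$, let $e(Y)$ be the number of edges with both ends in $Y$, and let $e(Y,W)$ be the number of edges between $Y$ and $W$. Put
\[
 s(Y\mid W)=2|Y|-e(Y)-e(Y,W).
\]
For disjoint $Y,Y'$ we have
\begin{equation}\label{add}
 s(Y\cup Y'\mid W)=s(Y\mid W)+s(Y'\mid W\cup Y).
\end{equation}

\begin{defi}
Let $U$ and $W$ be disjoint sets of vertices. We call $U$ \emph{sparse over} $W$ if $s(Y\mid W)\ge0$ for all finite $Y\subseteq U$. We call $U$ \emph{degenerate over} $W$ if every finite non-empty $Y\subseteq U$ contains a vertex with at most three neighbours in $W\cup Y$.
\end{defi}

\begin{lem}\label{extend}
If $U$ is sparse over $W$, then it is degenerate over $W$. If $U$ is degenerate over $W$, then every acyclic colouring of $W$ extends to an acyclic colouring of $W\cup U$ in which no monochromatic path of length at least two has its ends in $W$ and its inner vertices in $U$.
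\end{lem}

\begin{proof}
If $U$ is sparse and $Y\subseteq U$ is finite and non-empty, then (D2) gives
\[
2e(Y)+e(Y,W)\le 2|Y|+e(Y)<4|Y|.
\]
This proves the first assertion.

For the second, compactness allows us to assume that $U$ is finite. Order $U$ so that each vertex has at most three neighbours among $W$ and the earlier vertices. Give each vertex in turn a colour which appears on at most one of these neighbours. On a monochromatic cycle meeting $U$, or on a path as in the statement, the last vertex of $U$ would have two such neighbours of its own colour.
\end{proof}

The following argument is the one used for self-sufficient closures in model theory \cite{Hr}.

\begin{lem}\label{closure}
\begin{enumerate}
\item[(i)] If $U$ is sparse over $W$, then every finite $Y\subseteq U$ is contained in a finite $Y'\subseteq U$ such that $U\setminus Y'$ is sparse over $W\cup Y'$.
\item[(ii)] Every finite set of vertices is contained in a finite set $X$ such that $D[X]$ is $2$-connected and $V(D)\setminus X$ is sparse over $X$.
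\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose a finite $Y'$ with $Y\subseteq Y'\subseteq U$ which minimises the non-negative integer $s(Y'\mid W)$, and use \eqref{add}.

For (ii), do the same with $W=\emptyset$, $U=V(D)$ and $Y=V(D_n)$ for a large $n$. If $D[Y']$ were not $2$-connected, some non-empty $Q\subseteq Y'\setminus Y$ would have at most one neighbour in $Y'\setminus Q$. Then $s(Q\mid Y'\setminus Q)\ge1$ by (D2), and deleting $Q$ would contradict minimality.
\end{proof}

For an open disc $f$ let $V(f)$ denote the set of vertices of $D$ lying in $f$.

\begin{defi}
An open disc $f$ bounded by a cycle $C$ of $D$ is a \emph{sparse disc} if it contains no chord from $M$, no edge inside $f$ has both ends on $C$, and $V(f)$ is sparse over $V(C)$. Its \emph{length} is the length of $C$.

A finite non-empty set $Y\subseteq V(f)$ is \emph{tight} if $s(Y\mid V(C))=0$. In this case $H_Y$ denotes the plane graph consisting of $C$, $Y$ and all edges from $Y$ to $Y\cup V(C)$.
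\end{defi}

\begin{lem}\label{tight}
Let $Y$ be a tight set in a sparse disc $f$ of length $d$. Then $H_Y$ is $2$-connected, its faces in $f$ are sparse discs, and their lengths $\ell_i$ satisfy $\sum_i(\ell_i-4)=d-4$.
\end{lem}

\begin{proof}
If a non-empty $Q\subseteq Y$ had at most one neighbour in $H_Y-Q$, then (D2) and \eqref{add} would give $s(Y\setminus Q\mid V(C))<0$. So $H_Y$ is $2$-connected. Its faces in $f$ are sparse discs by \eqref{add}. Since $H_Y$ has $d+|Y|$ vertices and $d+2|Y|$ edges, it has $|Y|+1$ faces in $f$, of total length $d+4|Y|$.
\end{proof}

\section{Linking Two Vertices in a Disc}

Two black vertices are \emph{linked} if they are joined by a finite sequence of black vertices in which consecutive terms touch. This section is devoted to the following result, which of course also holds with the colours exchanged.

\begin{theo}\label{linking}
Let $f$ be a sparse disc with boundary $C$. Let $W\supseteq V(C)$ be a set of vertices disjoint from $f$ with an acyclic colouring, and let $\sigma,\tau$ be black vertices of $C$. Then the colouring extends to an acyclic colouring of $W\cup V(f)$ in which $\sigma$ and $\tau$ are linked.
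\end{theo}

We begin with a reduction which discards vertices of degree at most three until essentially a single path from $\sigma$ to $\tau$ remains. It is dual to contracting cycles of length at most three, as in Catlin's reduction method \cite{Catlin}. We then prove the theorem for discs of length $4$ and for discs without tight sets. The general case follows by induction on the length.

The setting for the reduction is as follows. Cells may be taken with respect to $M$ together with finitely many further chords.
\begin{itemize}
\item $\Delta$ is a closed disc, and $W$ is a set of vertices none of which lies in the interior of $\Delta$.
\item $U\subseteq\Delta$ is a set of vertices which is sparse over $W$.
\item $\Sigma$ and $\Theta$ are disjoint subsets of $W$, each consisting of one vertex or two adjacent vertices.
\item $\mathcal C$ is a set of cells in $\Delta$ such that every edge from $U$ to $U\cup\Sigma\cup\Theta$ lies on a cell in $\mathcal C$.
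\end{itemize}
A \emph{route} is a sequence of distinct vertices from $\Sigma$ to $\Theta$, with inner terms in $U$, in which consecutive terms lie on a common cell in $\mathcal C$.

\begin{lem}\label{reduce}
If there is a route, then there are a finite set $U_0\subseteq U$ and vertices $p_1,\dots,p_r\in U_0$, where $r\ge0$, with the following properties.
\begin{enumerate}
\item[(R1)] $U\setminus U_0$ is degenerate over $W\cup U_0$.
\item[(R2)] Some route has all its inner terms in $U_0$, and every such route passes through $p_1,\dots,p_r$ in this order.
\item[(R3)] Every other vertex of $U_0$, called a \emph{spare vertex}, has exactly four neighbours in $W\cup U_0$. These are $p_i$ and $p_{i+1}$ for some $1\le i<r$, and two vertices of $W\setminus(\Sigma\cup\Theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemmas~\ref{closure} and~\ref{extend} there is a finite set $U_0$ which satisfies (R1) and contains the inner terms of a route. Choose it minimal. For the rest of the proof we only consider routes through $U_0$. Let $p_1,\dots,p_r$ be the vertices of $U_0$ which lie on all routes. As for cut vertices in any graph, they occur in the same order on every route. This gives (R2).

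Every other vertex $y\in U_0$ has at least four neighbours in $W\cup U_0$, since otherwise $U_0\setminus\{y\}$ would still satisfy (R1) and contain a route. Put $S=\{p_1,\dots,p_r\}$ and let $Z$ be the vertex set of a component of $D[U_0\setminus S]$. Then
\begin{equation}\label{count}
 4|Z|\le 2e(Z)+e(Z,W)+e(Z,S)\le 2|Z|+e(Z)+e(Z,S).
\end{equation}
By (D2), $Z$ has at least two neighbours in $S$. No route can bypass a vertex of $S$. Hence these neighbours are exactly $p_i$ and $p_{i+1}$ for some $i$, and $Z$ has no neighbour in $\Sigma\cup\Theta$.

Let $Z^*\subseteq\Delta$ be the graph formed by $Z$, $p_i$, $p_{i+1}$ and the edges among them that have an end in $Z$. By (D2) it has at most $2|Z|$ edges, so equality holds throughout \eqref{count}. Thus every vertex of $Z$ has exactly four neighbours in $W\cup U_0$, and $e(Z,W)=e(Z,S)$. It remains to show that $|Z|=1$.

Suppose that $|Z|\ge2$. Then all faces of $Z^*$ are bounded by $4$-cycles, so $e(Z,W)=e(Z,S)\ge4$. All of $W$ lies in the face of $Z^*$ which contains the complement of $\Delta$. The part of a route before $p_i$ and the part after $p_{i+1}$ avoid $Z^*$, and they can be drawn through cells. Hence this face is incident with $p_i$ and $p_{i+1}$, and its boundary has the form $p_i\,y\,p_{i+1}\,y'$.

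All edges from $Z$ to $W$ start at $y$ or $y'$. There are at least four of them, so each of $y,y'$ has two neighbours in $W$ and none in $Z$. This contradicts the connectedness of $Z$.
\end{proof}

For each $i$ for which it is possible, insert one spare vertex between $p_i$ and $p_{i+1}$. Call the resulting sequence $u_1,\dots,u_m$. It is the interior of a route: by (R2) and (R3), a route can pass from $p_i$ to $p_{i+1}$ only directly or through spare vertices adjacent to both, and it passes directly from $\Sigma$ to $p_1$ and from $p_r$ to $\Theta$.

We draw this route using edges wherever possible, and chords in cells of $\mathcal C$ otherwise. No cell receives two chords, since a vertex $p_i$ could then be bypassed. So we obtain an arc $P\subseteq\Delta$, which we call a \emph{guide}. By (R2), (R3) and the absence of triangles,
\begin{itemize}
\item[(R4)] every edge from $\{u_1,\dots,u_m\}$ to $\{u_1,\dots,u_m\}\cup\Sigma\cup\Theta$ is part of $P$.
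\end{itemize}

\begin{lem}\label{clean}
Let $W$ be acyclically coloured, let $x,x'\in W$ be black, and let $\{u_1,\dots,u_m\}$ be sparse over $W$. Suppose that consecutive terms of $x,u_1,\dots,u_m,x'$ touch, and that every edge from some $u_i$ to another $u_k$ or to a black vertex joins two consecutive terms. Then the colouring extends acyclically to $u_1,\dots,u_m$ so that $x$ and $x'$ are linked.
\end{lem}

\begin{proof}
If $D+M$ already contains a black $x$-$x'$-path, use Lemma~\ref{extend}. Otherwise colour every $u_i$ black. A black cycle through some $u_i$ would consist of the whole sequence together with such a path.
\end{proof}

\begin{lem}\label{four}
Theorem~\ref{linking} holds if $f$ has length $4$.
\end{lem}

\begin{proof}
We may assume that $C=\sigma w\tau w'$ with $w$ and $w'$ white. Otherwise $\sigma$ and $\tau$ are already linked, and Lemma~\ref{extend} suffices.

Apply Lemma~\ref{reduce} to the closure of $f$, with $U=V(f)$, $\Sigma=\{\sigma\}$, $\Theta=\{\tau\}$ and all cells in $f$. A route exists by Lemma~\ref{route}. A spare vertex $z$ would be adjacent to $w$ and $w'$. The path $wzw'$ separates $\sigma$ from $\tau$ in the disc, so $z$ would lie on every route, which is impossible. Hence $U_0=\{u_1,\dots,u_m\}$. Colour $U_0$ by Lemma~\ref{clean}, and the remaining vertices by (R1) and Lemma~\ref{extend}.
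\end{proof}

In a longer disc the guide may have black neighbours on $C$, and colouring it black may then close a cycle. We deal with this by cutting the problem in two at such a neighbour.

\begin{lem}\label{strict}
Theorem~\ref{linking} holds if $f$ contains no tight set.
\end{lem}

\begin{proof}
By assumption,
\begin{equation}\label{margin}
 s(Y\mid V(C))\ge1\quad\text{for all finite non-empty }Y\subseteq V(f).
\end{equation}
In particular every vertex in $f$ has at most one neighbour on $C$.

We prove a more general statement which is suitable for induction. Let $W\supseteq V(C)$ be acyclically coloured, where $W$ may now meet $f$. Let $J$ be a cycle in the closure of $f$, made of edges of $D$ and auxiliary chords, and let $\sigma,\tau$ be black vertices of $C$ lying on $J$. Let $\Delta$ be the closed disc bounded by $J$ within the closure of $f$, and let $U$ be the set of uncoloured vertices in $\Delta$.

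We call these data a \emph{strip} if $J$ is the union of three internally disjoint paths $A$, $B_0$, $B_1$ as follows. The path $A$ is a $\sigma$-$\tau$-subpath of $C$. The path $B_1$ is a subpath of $C$ ending in $\tau$. The path $B_0$ leads from $\sigma$ to the first vertex of $B_1$, and its inner vertices lie in $f$. Either of $B_0$ and $B_1$ may be trivial. Furthermore we require:
\begin{itemize}
\item[(S1)] No vertex in the interior of $\Delta$ is coloured, every edge in the interior of $\Delta$ has an end in $U$, and $U$ is sparse over $W$.
\item[(S2)] Every edge from $U$ to $U\cup W$ lies in $\Delta$, or joins an inner vertex of $B_0$ to a white vertex in $f$.
\item[(S3)] Every black inner vertex of $B_0$ is joined to $\sigma$ or to $\tau$ by an edge of $D$ on $B_0$.
\end{itemize}

We claim that in every strip the colouring extends acyclically to $W\cup U$ so that $\sigma$ and $\tau$ are linked. The lemma is the case $J=C$ with $B_0$ trivial. We use induction on the number of vertices of $C$ on $J$.

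\medskip\noindent\emph{The guide.}
Let $\Sigma$ consist of $\sigma$ and of the black inner vertex of $B_0$ joined to it as in (S3), if there is one. Define $\Theta$ from $\tau$ in the same way. These sets are disjoint by \eqref{margin}. Apply Lemma~\ref{reduce} with all cells in $\Delta$, taken with respect to $M$ and the chords on $J$. Its hypotheses follow from (S1), (S2) and Lemma~\ref{route}. We extend each guide to an arc from $\sigma$ to $\tau$ by adding, where necessary, the edges inside $\Sigma$ and $\Theta$.

No two spare vertices $z,z'$ are adjacent to the same pair $p_i,p_{i+1}$. Otherwise take guides $P$ through $z$ and $P'$ through $z'$ which agree elsewhere. Then $A\cup P\cup P'$ is a theta graph in $\Delta$, and its face containing the complement of $\Delta$ is incident with $A$. So we may assume that $z$ lies in the interior of the disc in $\Delta$ bounded by $A\cup P'$. By (S1) and (R3) both coloured neighbours of $z$ lie on $A$, contradicting \eqref{margin}.

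Hence $U_0=\{u_1,\dots,u_m\}$ for a guide $P$. A \emph{contact} is an edge from some $u_i$ to a vertex of $C-\{\sigma,\tau\}$. By (S2) it lies in $\Delta$, so it ends on $A$ or on $B_1$. By (S2) and (S3), every coloured neighbour of $U_0$ is the end of a contact, lies in $\Sigma\cup\Theta$, or is a white vertex in $f$.

If no contact has a black end, we finish by Lemma~\ref{clean}, (R1) and Lemma~\ref{extend}. So let $t=u_j$ be the first vertex of $P$ with a contact $tx$ such that $x$ is black.

\medskip\noindent\emph{Two smaller strips.}
One of the paths $A$ and $B_1$ contains $x$. Let $A^+$ be its subpath from $x$ to $\tau$. If some $u_k$ with $k>j$ has a contact $u_kx'$ with the other of the two paths, take $k$ minimal, put $B_0^+=xtPu_kx'$, and let $B_1^+$ be the subpath of that other path from $x'$ to $\tau$. If there is no such $k$, put $B_0^+=xtP\tau$ and let $B_1^+$ be trivial.

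Let $\Delta^+\subseteq\Delta$ be the closed disc bounded by $A^+\cup B_0^+\cup B_1^+$. By planarity it contains $tP\tau$ and all contacts of $u_j,\dots,u_m$, and it avoids $\sigma,u_1,\dots,u_{j-1}$. Put $U^+=(U\cap\Delta^+)\setminus\{t\}$.

If none of $u_1,\dots,u_j$ has a contact with $B_1$, we also define a closed disc $\Delta^-\subseteq\Delta$. It is bounded by $A^-=\sigma Ax$ and $B_0^-=\sigma Ptx$, with $B_1^-$ trivial. It contains all contacts of $u_1,\dots,u_j$, meets $\Delta^+$ only in the edge $tx$, and avoids $\tau$. Put $U^-=(U\cap\Delta^-)\setminus\{t\}$.

The vertices of $U^\pm\setminus U_0$ are interior to $\Delta^\pm$, so all their neighbours lie in $\Delta^\pm$. Together with (R4) this shows that $U^+$ has no neighbour in $U^-\cup\{u_1,\dots,u_{j-1}\}$.

Suppose that we have coloured some further vertices outside $U^+$, none of them adjacent to $U^+$ except possibly $t$. Then $\Delta^+$ is a strip with ends $x$ and $\tau$ in each of the following situations:
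\begin{itemize}
\item[(a)] $t$ has been coloured, and $U^+$ is sparse over $W\cup\{t\}$;
\item[(b)] nothing new has been coloured, and $x$ is the only neighbour of $t$ in $W$.
\end{itemize}
To see (S1), note that an edge in $\Delta^+$ joining $t$ to a coloured vertex is $tx$ or is part of $P$, and in both cases lies on $B_0^+$. To see (S2), note that only inner vertices of $B_0^+$ can send edges from $U$ out of $\Delta^+$, and that all contacts and all edges to $\Theta$ at these vertices lie in $\Delta^+$. By (R4) none of them except $t$ can be adjacent to $\Sigma$, and in (b) neither is $t$. For (S3), the only possible black inner vertices of $B_0^+$ are $t$ and a second vertex of $\Theta$.

The same holds for $\Delta^-$, with ends $\sigma$ and $x$ and with the roles of $\Sigma$ and $\Theta$ exchanged. Both strips have fewer vertices of $C$ on their boundary than $J$, so the induction hypothesis applies to them. We distinguish two cases.

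\medskip\noindent\emph{Case 1: some $u_i$ with $i\le j$ has a contact with $B_1$.}
Here $B_1$ is not trivial, so $\Theta=\{\tau\}$. The arc $\sigma Pu_i$, this contact, a final segment of $B_1$ and the path $A$ bound a disc in $\Delta$ which has $u_{j+1},\dots,u_m$ in its interior. The coloured vertices of this disc lie on $C$ or in $\Sigma$. By (R4) it follows that all neighbours of $U^+$ in $W$ lie on $C$. So for finite $Y\subseteq U^+$, \eqref{add} and \eqref{margin} give
\[
 s(Y\mid W\cup\{t\})=s(Y\cup\{t\}\mid V(C))-s(\{t\}\mid V(C))\ge1-1=0.
\]

By the choice of $t$, Lemma~\ref{clean} lets us colour $u_1,\dots,u_j$ so that $\sigma$ is linked to $x$. Now $\Delta^+$ is a strip by (a). By induction we colour $U^+$ so that $x$ is linked to $\tau$.

\medskip\noindent\emph{Case 2: none of $u_1,\dots,u_j$ has a contact with $B_1$.}
Here both discs are defined. Suppose first that $t$ has a second neighbour in $W$. Then $s(\{t\}\mid W)=0$, so $U\setminus\{t\}$ is sparse over $W\cup\{t\}$. Colour $t$ by Lemma~\ref{extend}. Using (a), apply the induction hypothesis to $\Delta^-$ and then to $\Delta^+$.

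Otherwise $s(\{t\}\mid W)=1$. Then at least one of $U^-$ and $U^+$ is sparse over $W\cup\{t\}$. Indeed, if there were finite sets $Y^\pm\subseteq U^\pm$ with $s(Y^\pm\mid W\cup\{t\})\le-1$, then, as there is no edge between them,
\[
 s(Y^-\cup\{t\}\cup Y^+\mid W)\le1-1-1<0,
\]
contrary to (S1). Choose a disc whose set is sparse in this sense. Apply the induction hypothesis first to the \emph{other} disc, using (b). This colours $t$. Then apply it to the chosen disc, using (a).

\medskip
In both cases $U_0$ is now coloured, and $\sigma$ is linked to $\tau$ by way of $x$. The newly coloured vertices outside $U_0$ are interior to the smaller strips, so they have no uncoloured neighbour in $U$. By (R1) the uncoloured part of $U$ is therefore degenerate over the coloured set, and Lemma~\ref{extend} completes the colouring.
\end{proof}

It remains to treat discs with tight sets.

\begin{proof}[Proof of Theorem~\ref{linking}]
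Call a sparse disc \emph{bad} if the theorem fails for it with some choice of $W$, the colouring, $\sigma$ and $\tau$. Suppose that there are bad discs, and let $d$ be their least length. By Lemma~\ref{four}, $d\ge5$.

Let $f$ be a bad disc of length $d$, with data for which the theorem fails. The vertices $\sigma$ and $\tau$ are not adjacent, so $C-\{\sigma,\tau\}$ has two components $L$ and $R$. Given a tight set $Y$ in $f$, declare a face of $H_Y$ in $f$ white if it is bad, and black otherwise. Then the following holds.
\begin{itemize}
\item[$(*)$] For every acyclic extension of the colouring to $Y$, there is a white chain from $L$ to $R$ in $H_Y$.
\end{itemize}
Otherwise Lemma~\ref{hex} gives a black chain from $\sigma$ to $\tau$. A shortest one uses each face at most once. We could apply the theorem in these faces one after the other and Lemma~\ref{extend} in the remaining faces, and this would link $\sigma$ to $\tau$.

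By Lemma~\ref{strict}, $f$ has a tight set. For any tight set $Y$, the extension given by Lemma~\ref{extend} has no white path from $L$ to $R$ in $H_Y$. So by $(*)$ some face of $H_Y$ is bad. By Lemma~\ref{tight} and the choice of $d$, this face has length $d$ and all other faces in $f$ have length $4$.

We can repeat this inside the bad face. By \eqref{add} we obtain tight sets $Y_1\subsetneq Y_2\subsetneq\cdots$ in $f$ and discs $f\supsetneq f_1\supsetneq f_2\supsetneq\cdots$ of length $d$, where $f_n$ is the only bad face of $H_{Y_n}$ in $f$. By (D1) and Lemma~\ref{bonds}, each cell lies in only finitely many $f_n$.

Fix a sequence from $\sigma$ to $\tau$ through $V(f)$ as in Lemma~\ref{route}, together with the cells that it uses. Choose $n$ so large that none of these cells lies in $f_n$. Then there is a curve from $\sigma$ to $\tau$ through $f$ which avoids $f_n$. Hence the boundary of $f_n$ meets at most one of $L$ and $R$.

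\medskip\noindent\emph{Case 1: every bad disc of length $d$ contains a vertex with two neighbours on its boundary.}
Such a vertex is a tight set by itself. So we may choose the sets $Y_i$ by adding one vertex $y_i$ at a time, where $y_i$ has exactly two neighbours among $V(C)$ and the earlier vertices.

Colour $y_i$ black if one of these two neighbours is white, and white otherwise. This colouring is acyclic, and no white $y_i$ has a white neighbour in $H_{Y_n}$. Say the boundary of $f_n$ avoids $L$. Then no white chain can leave $L$, which contradicts $(*)$.

\medskip\noindent\emph{Case 2: some bad disc of length $d$ contains no such vertex.}
Take this disc as $f$. Apply Lemma~\ref{reduce} to the closure of $f$, with $U=V(f)\setminus V(f_n)$, $\Sigma=\{\sigma\}$, $\Theta=\{\tau\}$, and with $\mathcal C$ the set of cells in $f$ outside $f_n$. An edge from $U$ to $U\cup\{\sigma,\tau\}$ does not lie inside $f_n$, so it lies on a cell in $\mathcal C$. A route exists by the choice of $n$.

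There are no spare vertices, because no vertex in $f$ has two neighbours on $C$. So $U_0$ is the set of inner vertices of a guide $P$. The guide avoids $f_n$, and we may assume that $f_n$ lies between $P$ and $R$.

Colour $U_0$ so that every vertex differs in colour from its neighbour on $C$, if it has one. By (R4) this colouring is acyclic. Extend it to $U$ by (R1) and Lemma~\ref{extend}. Then no white path leads from $L$ to $U_0$ with all its inner vertices in $U\setminus U_0$.

Now restrict the colouring to $W\cup Y_n$. By $(*)$ there is a white path in $H_{Y_n}$ from $L$ to $R$ or to the boundary of $f_n$. This path must meet $P$, and it can do so only in a vertex of $U_0$. It therefore contains a path of the kind just excluded, a contradiction.
\end{proof}

\section{Results for Locally Finite Graphs}

We now apply Theorem~\ref{linking} to all pairs of vertices in turn. Each time we record the cells crossed by a linking sequence by drawing chords in them, so that later sequences of the other colour cannot cross it.

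\begin{theo}\label{trees}
Let $D$ be the dual of an infinite, locally finite, planar graph which is $2$-connected and $4$-edge connected. Then there are a set $M$ of chords with disjoint interiors, finitely many in each cell, and a colouring of $V(D)$ such that each colour class induces a tree in $D+M$.
\end{theo}

\begin{proof}
Let $v_0,v_1,\dots$ enumerate $V(D)$, and let $(\sigma_n,\tau_n)_{n\ge0}$ list every pair of vertices infinitely often. We construct increasing finite sets $X_n$ as in Lemma~\ref{closure}(ii), increasing finite sets $M_n$ of chords, and colourings of $X_n$, each extending the previous one. We shall ensure that
\begin{itemize}
\item each chord in $M_n$ lies in a cell of $D$ whose boundary is contained in $D[X_n]$, and its two ends have the same colour;
\item the colouring of $X_n$ is acyclic with respect to $M_n$.
\end{itemize}
Start with any such set $X_0$, with $M_0=\emptyset$, and with a colouring given by Lemma~\ref{extend}.

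Suppose that stage $n$ is complete. If $\sigma_n$ and $\tau_n$ are not two vertices of $X_n$ of the same colour, extend the colouring to $V(D)$ by Lemma~\ref{extend} and put $M_{n+1}=M_n$.

Otherwise assume by symmetry that both are black, and consider the plane graph $H=D[X_n]+M_n$. Each face of $H$ is a cell of $D+M_n$ or a sparse disc. The white vertices induce a forest, which does not separate the sphere. So any face of $H$ can be reached from any other by crossing only edges and chords with a black end. Hence $\sigma_n$ and $\tau_n$ are joined by a sequence of black vertices in which consecutive terms lie on a common face of $H$. A shortest such sequence uses each face at most once.

Apply Theorem~\ref{linking} successively in those of its faces which are not cells, and Lemma~\ref{extend} in all remaining faces. This gives an acyclic colouring of $V(D)$ in which $\sigma_n$ and $\tau_n$ are linked.

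Now consider the incidence graph between the black components of $D+M_n$ and its cells. Take a shortest path in it from the component of $\sigma_n$ to that of $\tau_n$. In each cell on this path draw one chord between the two components next to it, and add these chords to $M_n$ to obtain $M_{n+1}$. The chords join distinct components along a path, so the colouring is still acyclic. Moreover $D+M_{n+1}$ contains a black $\sigma_n$-$\tau_n$-path.

In either case use Lemma~\ref{closure}(ii) to choose $X_{n+1}$. Let it contain $X_n$, the vertex $v_n$, the path just found if there is one, and the boundaries of all cells of $D$ which contain a chord. Keep the colouring only on $X_{n+1}$.

Let $M=\bigcup_n M_n$ and take the union of the colourings. No pair of vertices is joined by two chords, so each cell of $D$ contains only finitely many. A monochromatic cycle would have appeared at a finite stage. Any two vertices of the same colour were joined by a path of that colour at some stage. So both colour classes induce trees.
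\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}]
We first make $G$ $2$-connected. Take a drawing of $G$ and replace each vertex $v$ by a cycle of length $\deg(v)$ with all its edges doubled. Attach the edges at $v$ to distinct vertices of this cycle in their cyclic order. The result is a planar, locally finite expansion of $G$. It is $4$-edge connected, since a cut which divides one of the new cycles contains four of its edges. It is $2$-connected, since $G$ has no bridge. An expansion of an expansion is an expansion, so we may assume that $G$ itself is $2$-connected.

Take $M$ and the colouring from Theorem~\ref{trees}. Let $F$ be the set of edges of $G_M$ whose dual edges have ends of different colours. Every cycle of $D+M$ contains vertices of both colours. So by (D1), $F$ meets every finite bond of $G_M$ in a positive even number of edges.

Given two edges of $F$, join the black ends of their duals in the black tree and the white ends in the white tree. This yields a cycle of $D+M$, and the corresponding finite bond meets $F$ exactly in the two given edges. By Lemma~\ref{criterion}, $F$ is the edge set of a Hamiltonian circle of $G_M$.
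\end{proof}

\section{An Application: Hamiltonian Circles in Line Graphs}

The passage to the line graph is the construction of Harary and Nash-Williams \cite{HNW}, which Brewster and Funk \cite{BF} carried over to locally finite graphs. We include the argument because the subgraph of $G$ that we obtain need not be connected.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{finite} we may assume that $G$ is infinite. Let $G'$ be an expansion of $G$ with a Hamiltonian circle $K$. For $v\in V(G)$ let $Q_v$ be the finite set of vertices of $G'$ which is contracted to $v$. Let $F$ be the set of edges of $G$ that lie on $K$.

The circle $K$ meets each $G'[Q_v]$ in one or more disjoint paths, possibly trivial, which we call \emph{passages}. Each passage lies between two edges of $F$, and each edge of $F$ lies between two passages. Assign every edge of $G$ outside $F$ to a passage at one of its two endpoints.

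Suppose that a passage in $Q_v$ lies between $e$ and $e'$, and that $g_1,\dots,g_l$ have been assigned to it. All these edges are incident with $v$, so $e\,g_1\dots g_l\,e'$ is a path in $L(G)$. The paths obtained in this way cover all vertices of $L(G)$. Two of them meet at most in a common end vertex, since $K$ contains no finite cycle.

Define $h\colon K\to\overline{L(G)}$ as follows. Map the arc of $K$ which runs through a passage from the midpoint of $e$ to the midpoint of $e'$ homeomorphically onto the corresponding path. On ends, let $h$ be the natural homeomorphism between the end spaces of $G'$, $G$ and $L(G)$.

The map $h$ is injective, and it is clearly continuous at all points other than ends. It is also continuous at ends. Indeed, a sequence of sets $Q_{v_n}$ converges to an end of $G'$ if and only if the cliques of $L(G)$ formed by the edges at $v_n$ converge to the corresponding end. As $\overline{L(G)}$ is Hausdorff, $h(K)$ is a circle, and it contains every vertex of $L(G)$.
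\end{proof}

\begin{rem}
Theorem~\ref{main} fails for $3$-edge connected planar graphs, even finite ones. Take Tutte's non-Hamiltonian $3$-connected cubic planar graph \cite{Tutte} and replace each vertex by a triangle. A Hamiltonian cycle of the line graph would give a closed trail meeting every triangle \cite{HNW}, and hence a Hamiltonian cycle of Tutte's graph.
\end{rem}

\section{A Variation of the Example of Aharoni and Thomassen}

Aharoni and Thomassen \cite{AT} attach new pieces along paths so that every path between two given vertices contains a cut. We use their idea with cuts that have exactly one edge outside the path. Parity then forbids that edge.

\begin{proof}[Proof of Theorem~\ref{example}]
We first describe a finite graph $Q$ with two kinds of edges, ordinary edges and \emph{links}. Its ordinary edges form a path and a star disjoint from it. The path is
\[
 P=u\;a_{11}\,b_{11}\dots a_{1k}\,b_{1k}\;\dots\;a_{k1}\,b_{k1}\dots a_{kk}\,b_{kk}\;u'.
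\]
The star has centre $v$ and leaves $z_1,\dots,z_k$. The links are $uu'$, all $ub_{ij}$ and all $z_ia_{ij}$. The graph $Q$ is planar: draw the links at $u$ below $P$, and draw the star and the other links above $P$.

Start with one copy of $Q$. Replace each link $xy$ by a new copy of $Q$, called a \emph{child}, joining $x$ to its vertex $u$ and $y$ to its vertex $u'$ by $k$ parallel edges each. Repeat this with the links of the new copies, and so on. The resulting graph $G$ is connected, locally finite and planar.

To see that $G$ is $k$-edge connected, suppose that $S$ is a non-empty cut with fewer than $k$ edges. If $S$ separates $u$ from $u'$ in some copy, then it contains an edge of the path $P$ of that copy. So there are only finitely many such copies, and we may take one of the latest generation. But $S$ contains no bundle of $k$ parallel edges, so it also separates $u$ from $u'$ in the child on the link $uu'$. This is a contradiction.

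Hence $S$ separates the ends of no link. In any copy, the set $\{z_i,a_{i1},\dots,a_{ik}\}$ therefore lies on one side of $S$, and so does the set consisting of $u$, $u'$ and all $b_{ij}$. These two sets are joined by $2k$ edges, so they lie on the same side. So does $v$, which sends $k$ edges to them. Thus every copy lies on one side, the same as its children, and $S$ is empty after all.

Now suppose that $F$ is a connected spanning subgraph of $G$ which meets every finite cut evenly. Consider the paths in $F$ which join $u$ to $u'$ in some copy and stay within that copy and its descendants. The first copy provides such a path, so we can choose a shortest one. If it entered a child, it would have to cross that child from one of its vertices $u,u'$ to the other, and so would contain a shorter path of the same kind. Hence it uses only ordinary edges of its own copy, and it is the path $P$ of that copy.

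In this copy let $N_i$ consist of $z_i,a_{i1},\dots,a_{ik}$, the children on the links $z_ia_{ij}$, and all their descendants. The edges leaving $N_i$ are $z_iv$ and $2k$ edges of $P$. The latter all lie in $F$, so $z_iv\notin F$. This holds for every $i$. Thus $v$ is isolated in $F$, a contradiction.
\end{proof}

For $k\ge4$ these graphs have Hamiltonian line graphs by Theorem~\ref{main}. The edges of $G$ on the circle given by Theorem~\ref{expansion} meet every finite cut evenly and cover every vertex, so they necessarily form a disconnected subgraph. A proof of Conjecture~\ref{conj} in general cannot, therefore, rely on finding connected spanning Eulerian subgraphs.

\end{document}
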